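# Symmetric Products and the Dold–Thom Theorem in Homotopy Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct symmetric products of every degree in Homotopy Type Theory, as finite iterated pushouts. We prove that the $n$-th symmetric product of a set is the set of its multisets of size $n$, although no set-truncation is imposed and the carrier need not have decidable equality. This was previously known for $n\le 3$. The proof rests on Choudhury and Fiore's description of multiset equality by a commutation relation, from which we deduce that two presentations of a multiset can be compared unless a shorter presentation exists. We then establish the Dold–Thom theorem: for every pointed connected type $X$ and $1\le k<n$, the $k$-th homotopy group of the $n$-th symmetric product of $X$ is the $k$-th homology group of $X$. No cell structure on $X$ is assumed. Throughout, the degree $n$ is an arbitrary numeral rather than an internal variable.

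## 1 Introduction

Homotopy Type Theory (HoTT) [22] treats types as spaces, and all of its constructions are invariant under equivalence. Its quotients by group actions are therefore homotopy quotients. They remember the stabiliser of each point, which an ordinary quotient forgets.

Some ordinary quotients are nevertheless homotopy invariant, and one expects to find them in HoTT. The basic example is the symmetric product $X^n/\Sigma_n$ of a space $X$. In this paper, we consider the problem of constructing *symmetric products* of arbitrary types and proving their fundamental properties.

### 1.1 Symmetric products

For a set $X$, the symmetric product is the set of multisets of size $n$. Choudhury and Fiore [6] develop finite multisets in HoTT using set-truncated higher inductive types. For a general type, truncation destroys the answer: the symmetric square of the 2-sphere is the complex projective plane. Omitting the truncation does not help either, since the homotopy quotient of $\mathbf 1^n$ by $\Sigma_n$ is the classifying type $B\Sigma_n$ rather than a point.

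Buchholtz [3] defined the symmetric square as a pushout and proved that it takes sets to sets. He sketched a definition for triples and conjectured the same property. Paupa [17] recently proved this for $n=3$. The corresponding problem for larger $n$ has remained open.

The difficulty is constructive. Classically, a multiset has a shortest presentation, by its distinct elements and their multiplicities, and all its other presentations contract onto that one. Without decidable equality, a shortest presentation need not exist.

### 1.2 Contributions

We solve the problem in every degree, and show that the resulting types compute homology as they do classically.

- In Section 2, we deduce from the characterisation of multiset equality in [6] a *merging lemma*, which replaces the use of shortest presentations.
- In Section 3, we define $\mathrm{SP}^n(X)$ for every type $X$ as a finite colimit of types of presentations.
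- In Section 4, we prove that $\mathrm{SP}^n(X)$ is the set of multisets of size $n$ whenever $X$ is a set (Theorem 4.2).
- In Section 5, we compare the construction with the classical one. In the simplicial model, it is $X^n/\Sigma_n$.
- In Section 6, we prove the Dold–Thom theorem for all pointed connected types (Theorem 6.4 and Corollary 6.5).

The results are schemata: for each numeral $n$, we obtain a closed term $\mathrm{SP}^n:\mathcal U\to\mathcal U$ and derivations of its properties. We do not obtain one term indexed by $n:\mathbb N$ (see Section 7.3). Proofs are given in the supplementary appendices.

### 1.3 Type theory

By HoTT we mean the type theory of [22], with univalent universes, natural numbers, finite sums, pushouts and truncations. We use no choice, excluded middle, resizing, or Whitehead's principle.

We write $\|A\|_m$ for truncation, $P\vee Q$ for truncated disjunction, and $A*B$ for the join. A type is $m$-connected if its $m$-truncation is contractible, and a map is $m$-connected if its fibres are. The type $B\Sigma_k$ is a small copy of the type of $k$-element sets. For a set $X$, the free commutative monoid is $\mathcal M(X)$, with sum $\uplus$ and generators $\eta(x)$. Its subset of multisets of size $n$ is $\mathcal M_n(X)$.

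The letters $n,m,k,N$ denote numerals, and $n\ge1$. A statement marked **(HoTT)** asserts derivability for each value of its numerals. Other statements belong to the metatheory, where we use $\infty$-categories as in [15].

## 2 Presentations of multisets

For a set $X$, Choudhury and Fiore derive the *commutation relation*
$$
x::\alpha=y::\beta\iff(x=y\wedge\alpha=\beta)\ \vee\ \exists\gamma.\,(\alpha=y::\gamma\ \wedge\ x::\gamma=\beta),
$$
where $x::\alpha$ is $\eta(x)\uplus\alpha$. From it they recover permutations from equalities of multisets, without ever testing equality in $X$. Their result is stated for lists. Since finite sets merely have enumerations, it can be read as follows.

**Theorem 2.1 (HoTT; [6, Section 6]).** Let $X$ be a set, $I,J$ finite sets, $x:I\to X$ and $y:J\to X$. Then $\biguplus_i\eta(x(i))=\biguplus_j\eta(y(j))$ if and only if there merely exists a bijection $\phi:I\simeq J$ with $y\circ\phi=x$.

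This moves questions about $X$ to finite index sets, where they are decidable. We apply it to families with multiplicities.

**Definition 2.2 (Presentation).** Let $X$ be a type. A *presentation* of degree $k$ is a triple $a=(I,w,x)$ consisting of

1. a $k$-element set $I$;
2. positive *weights* $w:I\to\mathbb N$ with sum $n$; and
3. *labels* $x:I\to X$.

A *merge* from $(I,w,x)$ to $(J,v,y)$ is a function $f:I\to J$ with a homotopy $y\circ f\sim x$, such that $v(j)$ is the sum of the weights in $f^{-1}(j)$. We write $\mathrm{Merge}(a,b)$ for the type of merges.

Weights are positive, so merges are surjective. When $a$ and $b$ have the same degree, merges are thus bijective, and univalence gives
$$\mathrm{Merge}(a,b)\simeq(a=b).\tag{1}$$

Now let $X$ be a set. A presentation has the *value* $\biguplus_i w(i)\,\eta(x(i))$ in $\mathcal M_n(X)$, and merges preserve values. For $\mu:\mathcal M_n(X)$, let $U_k(\mu)$ be the proposition that $\mu$ has a presentation of degree at most $k$. Then $U_0(\mu)$ is false and $U_n(\mu)$ is true.

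**Example 2.3.** For $\mu=\eta(x)\uplus\eta(y)$, the proposition $U_1(\mu)$ is equivalent to $x=y$. If every multiset had a shortest presentation, equality on $X$ would be decidable.

What remains true is that every presentation behaves like a shortest one until a shorter one is found.

**Lemma 2.4 (HoTT; merging lemma).** Let $X$ be a set, and let $a,b$ be presentations of $\mu$, with $b$ of degree $k$. Then:

1. $U_{k-1}(\mu)\vee\|\mathrm{Merge}(a,b)\|_{-1}$;
2. for all $f,g:\mathrm{Merge}(a,b)$, we have $U_{k-1}(\mu)\vee(f=g)$.

## 3 The symmetric-product construction

We will glue together all presentations along their merges. The number of coherences involved grows with $n$, so we manage them in the metatheory.

### 3.1 The $\infty$-category of types

Fix a context. Let $\mathcal C$ be the localisation of its syntactic category of types at the equivalences. We need the following standard facts.

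**Proposition 3.1.**

1. The $\infty$-category $\mathcal C$ is locally cartesian closed. Its objects and morphisms are represented by types and functions, and a morphism is invertible exactly when HoTT proves it to be an equivalence. Its slices are the $\infty$-categories of extended contexts.
2. It has finite colimits, computed by the empty type and pushout types. They are stable under pullback and satisfy descent.
3. Every modality of the type theory gives a reflective subcategory of $\mathcal C$.
4. The type $B\Sigma_k$ represents the presheaf sending $Y$ to the space of families of $k$-element sets over $Y$.

Consequently, an equivalence between objects of $\mathcal C$, however it is found, is witnessed by a derivation in HoTT.

### 3.2 Chains of merges

**Definition 3.2.** For a nonempty subset $T=\{k_0<\dots<k_p\}$ of $\{1,\dots,n\}$, let $D_T(X)$ be the type of chains of merges
$$a_p\to a_{p-1}\to\dots\to a_0,\qquad \deg a_i=k_i.$$
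For $T'\subseteq T$, there is a map $D_T(X)\to D_{T'}(X)$ that omits presentations and composes merges.

**Proposition 3.3.** These types and maps form a diagram in $\mathcal C$, contravariant in $T$, functorial in $X$, and stable under substitution.

**Definition 3.4 ($\mathrm{SP}^n$).** The *symmetric product* is the finite colimit
$$\mathrm{SP}^n(X):\equiv\operatorname*{colim}_{\emptyset\ne T\subseteq\{1,\dots,n\}}D_T(X).$$

This is an iterated pushout of small types. Performing the construction in the context $X:\mathcal U$ gives a closed term $\mathrm{SP}^n:\mathcal U\to\mathcal U$. A base point of $X$ gives one of $\mathrm{SP}^n(X)$ through $D_{\{1\}}(X)\simeq X$.

**Example 3.5.** For $n=2$, we obtain Buchholtz's pushout
$$X\longleftarrow X\times B\Sigma_2\longrightarrow\sum_{I:B\Sigma_2}X^I.$$
For $n=3$, the seven types are as follows.

| $T$ | $1$ | $2$ | $3$ | $12$ | $13$ | $23$ | $123$ |
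|---|---|---|---|---|---|---|---|
| $D_T(X)$ | $X$ | $X^2$ | $\sum_{I:B\Sigma_3}X^I$ | $X$ | $X\times B\Sigma_3$ | $X^2\times B\Sigma_2$ | $X\times B\Sigma_2$ |

## 4 Symmetric products of sets

Both conclusions of the merging lemma have the form "$U$ or …". The closed modality $U*(-)$ of a proposition $U$ [19] lets us discard the first alternative, even when reasoning about higher types. Call a map a *$U$-equivalence* if this modality inverts it.

**Lemma 4.1 (HoTT).** Let $U$ be a proposition.

1. The $U$-equivalences are closed under finite colimits. They include every map whose fibres $A$ have $U*A$ contractible.
2. If there is a map $A\to U$, then $\mathbf 0\to A$ is a $U$-equivalence.
3. If $U*A$ is contractible and $U$ implies that $A$ is contractible, then $A$ is contractible.
4. Let $S$ be a set such that $U\vee\|S\|_{-1}$, and $U\vee(f=g)$ for all $f,g:S$. Then $U*S$ is contractible.

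Let $X$ be a set. The presentations in a chain all have the same value, which gives maps $D_T(X)\to\mathcal M_n(X)$. Their target is a set, so they form a cocone and induce
$$\mathrm{val}:\mathrm{SP}^n(X)\to\mathcal M_n(X).$$

**Theorem 4.2 (HoTT).** For every set $X$, the map $\mathrm{val}$ is an equivalence. In particular, $\mathrm{SP}^n(X)$ is a set.

We show by induction on $k$ that $U_k(\mu)$ makes the fibre over $\mu$ contractible. After applying the closed modality of $U_{k-1}(\mu)$, a presentation of degree $k$ becomes a cone point for the fibre. The induction hypothesis and Lemma 4.1(3) then remove the modality.

## 5 Comparison with orbit spaces

We next show that Definition 3.4 gives the intended object on higher types. The classical formula involves infinite colimits, so we first adjoin these formally.

### 5.1 Ind-types

Let $\mathcal D=\mathrm{Ind}(\mathcal C)$, and let $\tau_m:\mathcal D\to\mathcal D$ be the extension of $\|-\|_m$ that preserves filtered colimits. A map is an *$m$-equivalence* if $\tau_m$ inverts it. It is a *weak equivalence* if it is an $m$-equivalence for every $m$.

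For a simplicial object $A_\bullet$, write $|A_\bullet|$ for its colimit. Write $\mathrm{sk}_pA$ for the finite colimit of $A_0,\dots,A_p$ along the face maps.

**Lemma 5.1.**

1. The $\infty$-category $\mathcal D$ is cocomplete, and its products preserve colimits in each variable. The inclusion of $\mathcal C$ preserves finite limits and finite colimits.
2. The functor $\tau_m$ is a localisation that preserves finite products, and mapping spaces into its local objects are $m$-truncated. Hence $m$-equivalences are closed under colimits and finite products.
3. The map $\mathrm{sk}_pA\to|A_\bullet|$ is an $m$-equivalence for $p>m$.
4. If $f:A\to B$ is a surjection in $\mathcal C$, with Čech nerve $\check C_\bullet(f)$, then $|\check C_\bullet(f)|\to B$ is a weak equivalence.

### 5.2 The classical formula

Let $\mathcal P_n$ be the ordinary category of finite sets with positive weights of sum $n$, and functions that add weights.

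**Definition 5.2.** In a cocomplete $\infty$-category with finite products, put
$$\mathrm{Sym}^n(A)=\operatorname*{colim}_{(I,w)\in\mathcal P_n^{\mathrm{op}}}A^I.$$

**Proposition 5.3.** For a simplicial set $K$, the space $\mathrm{Sym}^n(K)$ is naturally equivalent to the orbit space $K^n/\Sigma_n$.

**Theorem 5.4.** For $X$ in $\mathcal C$, there is a natural weak equivalence $\mathrm{Sym}^n(X)\to\mathrm{SP}^n(X)$ in $\mathcal D$. It is pointed when $X$ is.

**Corollary 5.5.**

1. In the simplicial model, $\mathrm{SP}^n(K)$ is equivalent to $K^n/\Sigma_n$.
2. **(HoTT)** For every type $X$, we have $\|\mathrm{SP}^n(X)\|_0\simeq\mathcal M_n(\|X\|_0)$.

## 6 The Dold–Thom theorem

A type need not have a cell structure, so we cannot argue by induction on cells. A pointed connected type can, however, be probed by wedges of circles.

### 6.1 Transfer from wedges of circles

Let $\mathcal S$ be the $\infty$-category of spaces. Let $\mathcal W$ be the full subcategory of pointed spaces on the finite wedges of circles, including the point, and let $\iota:\mathcal W\to\mathcal S$ be the underlying-space functor.

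Fix a pointed object $X$ of $\mathcal C$. For a finite pointed space $K$, the object $X^K$ of pointed maps is a finite limit in $\mathcal C$. For a wedge of $r$ circles, it is $(\Omega X)^r$. The functor $K\mapsto X^K$ has a unique colimit-preserving extension
$$\rho:\mathrm{Fun}(\mathcal W,\mathcal S)\to\mathcal D,\qquad\rho\big(\mathrm{Map}_*(K,-)\big)=X^K.$$

**Proposition 6.1 (Transfer).** The functor $\rho$ preserves finite products. It takes transformations that are pointwise equivalences on $m$-truncations to $m$-equivalences. If $X$ is connected, there is a natural pointed weak equivalence $\rho(\iota)\to X$.

Loop spaces are not built from colimits and products, so they need a separate argument.

**Definition 6.2.** An object $A$ of $\mathcal D$ is *tame* if $\tau_mA$ lies in $\mathcal C$ for every $m\ge0$.

**Lemma 6.3.** Let $Y$ be a functor from $\mathcal W$ to pointed connected spaces, such that $\rho(\Omega Y)$ is tame. Then $\rho Y$ is tame, $\tau_0\rho Y$ is contractible, and for $m\ge0$ there is a pointed equivalence
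$$\Omega\,\tau_{m+1}\rho Y\simeq\tau_m\,\rho(\Omega Y).$$

### 6.2 Homology

Reduced integral homology is defined in HoTT [7, 12] by
$$\widetilde H_k(X):\equiv\operatorname*{colim}_N\ \pi_{k+N}\big(K(\mathbb Z,N)\wedge X\big).$$

**Theorem 6.4 (HoTT; Dold–Thom).** Let $n\ge2$, $0\le m<n$ and $N\ge\max(m,1)$. For every pointed connected type $X$, there is a pointed equivalence, natural in $X$,
$$\|\mathrm{SP}^n(X)\|_m\ \simeq\ \big\|\Omega^N\big(K(\mathbb Z,N)\wedge X\big)\big\|_m.$$

**Corollary 6.5 (HoTT).** For $1\le k<n$ and every pointed connected type $X$, there is a natural isomorphism
$$\pi_k\big(\mathrm{SP}^n(X)\big)\cong\widetilde H_k(X).$$

The range is optimal. For $n\ge2$, the $n$-th symmetric product of a wedge of $n+1$ circles is equivalent to the $n$-skeleton of the $(n+1)$-torus [16]. Its $n$-th homotopy group is nonzero, whereas the $n$-th homology of the wedge vanishes.

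## 7 Discussion

We have constructed symmetric products of types in every degree. On sets they agree with finite multisets, and on connected types they compute homology.

### 7.1 Symmetric products in type theory

The closest earlier results are those of Buchholtz [3] for $n=2$ and Paupa [17] for $n=3$. Both use explicit pushouts. Our definition agrees with Buchholtz's for pairs. We have not compared our presentation for triples with Paupa's term by term. We know of no earlier proof of the Dold–Thom theorem in HoTT.

That a diagram of a fixed finite shape can be written down in HoTT is well known [1]. The set property is also classical in the simplicial model. Neither fact gives a derivation of Theorem 4.2, which must work without decidable equality and without Whitehead's principle. Choudhury and Fiore's analysis of multiset equality [6] provides the missing combinatorial input.

### 7.2 Classical sources

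The theorem of Section 6 is due, for spaces, to Dold and Thom [9]. Dold [8] studied symmetric products degreewise on simplicial sets, and Dror Farjoun [10] treats them as homotopy colimits of fixed-point spaces. The decomposition of a colimit by chains of isomorphism classes is due to Słomińska [21]; see also [2].

Computing homology by abelianising free groups goes back to Kan [13], and the argument for Lemma 6.3 is a finite form of Segal's delooping [20]. Lemma 5.1(4) is a variant of the connectivity estimate in Rijke's join construction [18].

### 7.3 Uniformity in the degree

Our construction uses a diagram with $2^n-1$ vertices, whose coherences are supplied by the metatheory. Making $n$ an internal variable meets the kind of infinite coherence problem discussed in [4], and we have not solved it. For the same reason, we do not define an infinite symmetric product as a single type. Theorem 6.4 describes each of its truncations.

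### 7.4 Formalisation

The results have not been machine-checked. The metatheoretic arguments establish that derivations exist for each numeral, but give no useful bound on their size.

## A Supplementary material for Section 2

**Proof of Lemma 2.4.** Write $a=(I,w,x)$ and $b=(J,v,y)$. A *collision* is a pair $j\ne j'$ in $J$ with $y(j)=y(j')$. A collision implies $U_{k-1}(\mu)$: delete $j'$ and add its weight to $j$.

(1) Label the finite sets
$$\tilde I=\sum_{i:I}\mathrm{Fin}(w(i)),\qquad\tilde J=\sum_{j:J}\mathrm{Fin}(v(j))$$
by $x$ and $y$. Both labelled sets have sum $\mu$. Our goal is a proposition, so Theorem 2.1 supplies a label-preserving bijection $\phi:\tilde I\simeq\tilde J$. Let $\psi:\tilde I\to J$ be its first component. As all these sets are finite, we can distinguish two cases.

- Suppose that $\psi(i,r)\ne\psi(i,r')$ for some $i,r,r'$. Both elements have label $x(i)$, so they form a collision.
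- Otherwise, put $f(i)=\psi(i,0)$. Then $y\circ f=x$, and $\phi$ restricts to a bijection $\sum_{f(i)=j}\mathrm{Fin}(w(i))\simeq\mathrm{Fin}(v(j))$ for every $j$. So $f$ is a merge.

(2) As $X$ is a set, merges are equal when their underlying functions are. Equality of functions $I\to J$ is decidable. If $f(i)\ne g(i)$ for some $i$, these two elements have label $x(i)$ and form a collision. ∎

## B Supplementary material for Section 3

**Proof of Proposition 3.1.** Part (1) is Kapulkin's theorem [14], with its description of the localisation: the syntactic category is a fibration category whose homotopy category consists of types and homotopy classes of functions. Pullbacks and dependent products are computed by the corresponding type formers. In particular, $\mathrm{Map}(A,B)\simeq\mathrm{Map}(\mathbf 1,B^A)$.

A universal property expressed by an equivalence of function types therefore holds in $\mathcal C$. This gives (3), and shows that $\mathbf 0$ is initial and that pushout types are pushouts. Hence finite colimits exist. Pullback functors preserve them, being left adjoints.

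Univalence and the flattening lemma [22, Lemma 6.12.2] give descent for pushouts. Thus the functor $A\mapsto\mathcal C_{/A}$ takes the initial object and pushouts to limits. It then takes all finite colimits to limits, which completes (2).

For (4), univalence makes the map from $\mathrm{Map}(Y,B\Sigma_k)$ to the space of objects over $Y$ a monomorphism [11]. Its image consists of the families whose fibres merely have $k$ elements. ∎

**Proof of Proposition 3.3.** For $Y$ in $\mathcal C$, we define an $\infty$-category $\mathcal J(Y)$ of families of presentations. An object consists of

- a degree $k\in\{1,\dots,n\}$;
- a map $I\to Y\times X$ such that $I\to Y$ is a family of $k$-element sets; and
- positive weights $I\to\mathbb N$ with sum $n$ on each fibre over $Y$.

Morphisms from degree $k$ to degree $l$ exist only for $l\le k$. They are the maps over $Y\times X$ that add weights.

Formally, $\mathcal J(Y)$ is the category of elements of the set-valued functor of weights on a full subcategory of $\mathcal C_{/Y\times X}\times\{1<\dots<n\}^{\mathrm{op}}$. It is contravariant in $Y$ by pullback and covariant in $X$ by composition. The weights add no coherence conditions, because they form sets.

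Let $\mathrm{Ch}_T(Y)$ be the space of sections of the degree functor over $T$. This is contravariantly functorial in both $T$ and $Y$. Such a section is a list of objects of the prescribed degrees with morphisms between consecutive ones. By Proposition 3.1(1) and (4), the presheaf $\mathrm{Ch}_T$ is therefore represented by $D_T(X)$. The Yoneda lemma now gives the diagram. Substitution is pullback between slices, and preserves these representing objects. ∎

## C Supplementary material for Section 4

**Proof of Lemma 4.1.** (1) The operation $U*(-)$ is a modality [19]. The maps inverted by a reflection are closed under colimits, and a modality inverts its connected maps [19].

(2) The projection $U\times A\to A$ is an equivalence. So is its pushout $U\to U*A$, and $U\simeq U*\mathbf 0$.

(3) The projection $U\times A\to U$ is an equivalence. So is its pushout $A\to U*A$.

(4) The goal is a proposition, and it holds if $U$ does. So we may assume given $f:S$. The fibre of $f:\mathbf 1\to S$ over $g$ is the proposition $f=g$. Its join with $U$ is $U\vee(f=g)$, which is true and hence contractible. By (1), $U*S\simeq U*\mathbf 1\simeq\mathbf 1$. ∎

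**Proof of Theorem 4.2.** Extend the context by $\mu:\mathcal M_n(X)$, and write $U_k$ for $U_k(\mu)$. Let $F_T$ be the subtype of $D_T(X)$ consisting of chains with value $\mu$. Since finite colimits are stable under pullback, the fibre of $\mathrm{val}$ over $\mu$ is $F=\operatorname{colim}_TF_T$.

We prove $U_k\to\mathrm{isContr}(F)$ by induction on the numeral $k$. The case $k=0$ is vacuous, and the case $k=n$ is the theorem.

Let $k\ge1$, put $U=U_{k-1}$, and assume $U_k$. If the presentation it provides has degree less than $k$, the induction hypothesis applies. So we may assume given $t:F_{\{k\}}$. By the induction hypothesis and Lemma 4.1(3), it suffices to prove that $U*F$ is contractible.

Lemmas 2.4 and 4.1(4) give:

> $(*)$ For all presentations $a,b$ of $\mu$, with $b$ of degree $k$, the type $U*\mathrm{Merge}(a,b)$ is contractible.

We draw three consequences.

(a) *If $\min T<k$, then $\mathbf 0\to F_T$ is a $U$-equivalence.* Every chain in $F_T$ contains a presentation of degree less than $k$, so Lemma 4.1(2) applies.

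(b) *The type $U*F_{\{k\}}$ is contractible.* By equation (1), the fibre of $t:\mathbf 1\to F_{\{k\}}$ over $b$ is $\mathrm{Merge}(t,b)$. By $(*)$, this map is a $U$-equivalence.

(c) *If $\min T>k$, then $F_{T\cup\{k\}}\to F_T$ is a $U$-equivalence.* Its fibre over a chain ending in $a$ is
$$\sum_{b:F_{\{k\}}}\mathrm{Merge}(a,b).$$
By $(*)$, the projection from this type to $F_{\{k\}}$ is a $U$-equivalence. By (b), its join with $U$ is contractible. Now apply Lemma 4.1(1).

Let $F'$ be the colimit of the $F_T$ with $T\subseteq\{k,\dots,n\}$. The left Kan extension of this restricted diagram has value $\mathbf 0$ whenever $\min T<k$. By (a), $F'\to F$ is a $U$-equivalence.

Separating the subsets according to whether they contain $k$ exhibits $F'$ as the pushout of
$$\operatorname*{colim}_TF_T\ \longleftarrow\ \operatorname*{colim}_TF_{T\cup\{k\}}\ \longrightarrow\ F_{\{k\}},$$
where $T$ ranges over the nonempty subsets of $\{k+1,\dots,n\}$. By (c), the left map is a $U$-equivalence, and hence so is its pushout $F_{\{k\}}\to F'$. Therefore $U*F\simeq U*F_{\{k\}}$, which is contractible by (b). ∎

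## D Supplementary material for Section 5

**Proof of Lemma 5.1.** (1) Cocompleteness and the properties of the inclusion are standard [15, Sections 5.3.5 and 5.5.1]. Finite products in $\mathcal D$ commute with filtered colimits, since both are computed in presheaves. Every span in $\mathcal D$ is a filtered colimit of spans in $\mathcal C$. So preservation of pushouts, and likewise of the initial object, follows from Proposition 3.1(2).

(2) Applying $\mathrm{Ind}$ to the reflection onto $m$-types gives a reflection. It preserves finite products because $\|-\|_m$ does. A local object is a filtered colimit of $m$-types, and is thus an $m$-truncated presheaf on $\mathcal C$. Every object of $\mathcal D$ is a colimit of objects of $\mathcal C$, so all mapping spaces into a local object are $m$-truncated.

(3) Let $Z$ be local. The limit of the cosimplicial space $\mathrm{Map}(A_\bullet,Z)$ may be computed along its coface maps [15, Lemma 6.5.3.7]. It is therefore the limit of the tower of spaces $\mathrm{Map}(\mathrm{sk}_qA,Z)$. Each fibre of the map from stage $q+1$ to stage $q$ is the space of extensions to a disc of a map from $S^q$ to an $m$-truncated space. This is contractible for $q>m$.

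(4) By (3), it suffices to show that $\mathrm{sk}_{m+1}\check C(f)\to B$ is $m$-connected. Connectedness of the fibre over $b:B$ is a proposition. So we may extend the context by $b$ and by a point of the fibre $A_b$ of $f$. The fibre in question is then $\mathrm{sk}_{m+1}\check C(A_b\to\mathbf 1)$. The point splits this Čech nerve, so its realisation is terminal. By (3) in the extended context, the skeleton is $m$-connected. ∎

**Proof of Proposition 5.3.** Adding up labels with their weights gives a natural map $\mathrm{Sym}^n(K)\to K^n/\Sigma_n$. Suppose first that $K$ is a set of the metatheory. The fibre over a multiset is the classifying space of its category of presentations. This category has a terminal object, namely the support weighted by multiplicities, so the map is an equivalence.

A simplicial set is the realisation of its sets of simplices. The orbit space is computed degreewise, and $\mathrm{Sym}^n$ preserves realisations because finite products do. The general case follows. ∎

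**Proof of Theorem 5.4.** We first recall a formula for classifying spaces. Let $\mathcal J$ be an $\infty$-category with a conservative functor to a finite linear order $Q$. Let $\mathcal J_T$ be its space of sections over $T\subseteq Q$. Then, naturally in $\mathcal J$,
$$|\mathcal J|\simeq\operatorname*{colim}_{\emptyset\ne T\subseteq Q}\mathcal J_T.\tag{2}$$
Indeed, $|\mathcal J|$ is the realisation of $[q]\mapsto\mathrm{Map}([q],\mathcal J)$. Decomposing by degrees writes it as the colimit, over monotone maps $d:[q]\to Q$, of the spaces of lifts of $d$. By conservativity, this diagram factors through the functor $d\mapsto\mathrm{im}(d)$. That functor is a reflection onto the injective maps. It is therefore a localisation, and does not change colimits.

For $Y$ in $\mathcal C$, let $\mathcal J^c(Y)$ be the category of elements of the presheaf $(I,w)\mapsto\mathrm{Map}(Y,X)^I$ on $\mathcal P_n$. Its degree functor is conservative. Let $\mathrm{Ch}^c_T(Y)$ be its space of sections over $T$. By (2),
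$$\operatorname*{colim}_T\mathrm{Ch}^c_T(Y)\simeq\operatorname*{colim}_{\mathcal P_n^{\mathrm{op}}}\mathrm{Map}(Y,X)^I.$$
Sending $I$ to the constant family $\coprod_IY$ gives a functor $\mathcal J^c(Y)\to\mathcal J(Y)$, natural in $Y$ and $X$. We obtain a map of diagrams of presheaves $\mathrm{Ch}^c_T\to\mathrm{Ch}_T$.

Let $L$ be the colimit-preserving functor from presheaves on $\mathcal C$ to $\mathcal D$ that extends the inclusion. Applying $L$ gives maps $L\mathrm{Ch}^c_T\to D_T(X)$, whose colimit over $T$ is a natural map
$$\mathrm{Sym}^n(X)\to\mathrm{SP}^n(X).$$
It is the identity on the copy of $X$ at $T=\{1\}$, so it is pointed when $X$ is. It remains to show that each $L\mathrm{Ch}^c_T\to D_T(X)$ is a weak equivalence.

Choose representatives $\sigma$ for the finitely many isomorphism classes of chains in $\mathcal P_n$ with degrees $T$. Let $W_\sigma$ be the automorphism group of $\sigma$, and $I_\sigma$ its smallest set. Then
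$$L\mathrm{Ch}^c_T\simeq\coprod_\sigma(X^{I_\sigma})_{hW_\sigma}.$$
This is the realisation of the bar construction, whose terms are $\coprod_\sigma W_\sigma^q\times X^{I_\sigma}$.

Consider the map $e:\coprod_\sigma X^{I_\sigma}\to D_T(X)$. By enumeration and finite case distinction, HoTT proves that

- every chain of weighted finite sets with degrees $T$ is merely isomorphic to some $\sigma$;
- distinct representatives are not isomorphic; and
- the automorphisms of $\sigma$ are exactly the listed elements of $W_\sigma$.

The labels of a chain are determined by those on its smallest set. So the first fact says that $e$ is surjective. By univalence, the other two say that the augmented bar construction is the Čech nerve of $e$. Lemma 5.1(4) completes the proof. ∎

**Proof of Corollary 5.5.** (1) Interpreting the type variable as $K$ gives a functor $\mathcal C\to\mathcal S$ that preserves finite limits, finite colimits and truncations. Its extension to $\mathcal D$ preserves colimits and finite products, and commutes with each $\tau_m$. It therefore takes weak equivalences to equivalences of spaces. Apply Theorem 5.4 and Proposition 5.3.

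(2) By Lemma 5.1(2), $\mathrm{Sym}^n$ preserves $0$-equivalences. By Theorem 5.4, so does $\mathrm{SP}^n$. Apply this to $X\to\|X\|_0$ and use Theorem 4.2. ∎

## E Supplementary material for Section 6

**Proof of Proposition 6.1.** Write $h^K=\mathrm{Map}_*(K,-)$. We have $h^K\times h^{K'}\simeq h^{K\vee K'}$ and $X^{K\vee K'}\simeq X^K\times X^{K'}$, and the point gives the terminal object on each side. Every functor is a colimit of functors $h^K$, and products preserve colimits in each variable. So $\rho$ preserves finite products.

For a $\tau_m$-local object $Z$, we have
$$\mathrm{Map}(\rho F,Z)\simeq\mathrm{Nat}\big(F,\ K\mapsto\mathrm{Map}(X^K,Z)\big).$$
The functor on the right has $m$-truncated values, which proves the second claim.

Finally, let $C^q$ be the $q$-simplex with its vertices collapsed to the base point. It is a wedge of $q$ circles, so $C^\bullet$ is a cosimplicial object of $\mathcal W$. For a pointed object $A$, either a space or an object of $\mathcal C$, the simplicial object $A^{C^\bullet}$ is the Čech nerve of $\mathbf 1\to A$.

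The spaces in $\mathcal W$ are connected, so $\iota\simeq|h^{C^\bullet}|$. Hence $\rho(\iota)$ is the realisation of the Čech nerve of $\mathbf 1\to X$. This map is surjective when $X$ is connected, and Lemma 5.1(4) applies. ∎

**Proof of Lemma 6.3.** The map $Y\to\mathbf 1$ is a pointwise $0$-equivalence, so $\tau_0\rho Y$ is contractible.

Let $G_\bullet$ be the Čech nerve of $\mathbf 1\to Y$. Then $G_1=\Omega Y$ and $|G_\bullet|\simeq Y$. It is a group object: $G_0$ is terminal, and
$$G([q])\simeq G(R)\times G(R')\tag{3}$$
whenever $[q]=R\cup R'$ and $R\cap R'$ is a singleton. These conditions involve only finite products. So $H_\bullet=\tau_{m+1}\rho G_\bullet$ is also a group object. Since $\rho G_1$ is tame and $H_q\simeq H_1^q$, it lies in $\mathcal C$.

Put $B=\mathrm{sk}_{m+2}H$, which is an object of $\mathcal C$. By Lemma 5.1, both maps in
$$\rho Y\simeq|\rho G_\bullet|\longrightarrow|H_\bullet|\longleftarrow B$$
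are $(m+1)$-equivalences. Thus $\tau_{m+1}\rho Y\simeq\|B\|_{m+1}$, and $\rho Y$ is tame.

Let $E_q=H([q]\star\{\infty\})$, and put $E=\mathrm{sk}_{m+2}E_\bullet$. The simplicial object $E_\bullet$ is split over $H_0\simeq\mathbf 1$. By Lemma 5.1(3), $E$ is $(m+1)$-connected.

For each vertex $v$ of $[q]$, equation (3) gives $E_q\simeq H_q\times H(\{v,\infty\})$. Hence the projections $E_q\to H_q$ form pullback squares with all face maps. By descent for finite colimits, the fibre of $E\to B$ over the base point is $E_0=H_1$.

Transporting the base point of this fibre gives a pointed map $\Omega B\to H_1$. Its fibres are identity types of $E$, so it is $m$-connected. Therefore
$$\Omega\|B\|_{m+1}\simeq\|\Omega B\|_m\simeq\|H_1\|_m\simeq\tau_m\rho(\Omega Y).\qquad∎$$

**Proof of Theorem 6.4.** Work in the context of a pointed connected type $X$. For $j\ge0$, define a functor from $\mathcal W$ to pointed spaces by
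$$Y_j(K)=K\big(H_1(K;\mathbb Z),\,j+1\big).$$
Then $\Omega Y_{j+1}\simeq Y_j$. Pointed Eilenberg–Mac Lane spaces of a fixed degree form an ordinary category, equivalent to that of their homotopy groups. So a functor with such values is determined by its homotopy-group functor.

*Step 1: $\tau_m\rho Y_0\simeq\|\mathrm{SP}^n(X)\|_m$.* We use the following classical fact [16]. For a wedge $K$ of $r$ circles, the space $K^n/\Sigma_n$ is homotopy equivalent to the $n$-skeleton of the $r$-torus. For $n\ge2$, the natural map $z\mapsto[z,*,\dots,*]$ induces abelianisation on fundamental groups [9, 16].

By Proposition 5.3, the $1$-truncation of $\mathrm{Sym}^n\iota$ is therefore $Y_0$. The map $\mathrm{Sym}^n\iota\to Y_0$ is a pointwise $(n-1)$-equivalence, because the $n$-skeleton of a torus has trivial homotopy groups in degrees $2,\dots,n-1$.

By Proposition 6.1, Lemma 5.1(2) and Theorem 5.4, there are weak equivalences
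$$\rho(\mathrm{Sym}^n\iota)\simeq\mathrm{Sym}^n(\rho\iota)\longrightarrow\mathrm{Sym}^n(X)\longrightarrow\mathrm{SP}^n(X).$$
This proves the claim. It holds for all $m<n$ and all $n\ge2$, so $\rho Y_0$ is tame.

*Step 2: $\tau_m\rho Y_0\simeq\Omega^N\tau_{m+N}\rho Y_N$.* Apply Lemma 6.3 successively to $Y_1,\dots,Y_N$.

*Step 3: constant functors.* Let $\kappa_j$ be the constant functor on the space $K(\mathbb Z,j)$. We claim that $\tau_l\rho\kappa_j$ is the type $K(\mathbb Z,j)$ for all $l\ge j\ge1$.

The circle is a finite colimit of points, so $\rho\kappa_1$ is the circle of HoTT, which is $K(\mathbb Z,1)$. If the claim holds for $j$, then $\rho\kappa_j$ is tame. For $l\ge j$, Lemma 6.3 shows that $\tau_{l+1}\rho\kappa_{j+1}$ is a connected type with loop space $K(\mathbb Z,j)$. It is thus a $j$-connected $(j+1)$-type with $\pi_{j+1}\cong\mathbb Z$, and so it is $K(\mathbb Z,j+1)$ [5].

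In particular, there is a pointed weak equivalence $\rho\kappa_N\to K(\mathbb Z,N)$.

*Step 4: $\tau_{m+N}\rho Y_N\simeq\|K(\mathbb Z,N)\wedge X\|_{m+N}$.* For $K$ in $\mathcal W$, the space $K(\mathbb Z,N)\wedge K$ is $N$-connected, and its homotopy group in degree $N+1$ is naturally $H_1(K;\mathbb Z)$. Its $(N+1)$-truncation gives a natural map $\kappa_N\wedge\iota\to Y_N$. At a wedge of $r$ circles, this is the composite
$$\bigvee_r\Sigma K(\mathbb Z,N)\longrightarrow\bigvee_rK(\mathbb Z,N+1)\longrightarrow\prod_rK(\mathbb Z,N+1).$$
Both maps are $2N$-equivalences. Indeed, for $N$-connected pointed spaces $A,A'$, the maps $\Sigma\Omega A\to A$ and $A\vee A'\to A\times A'$ have fibres $\Omega A*\Omega A$ and $\Omega A*\Omega A'$, which are $2N$-connected.

The smash product is a finite colimit of finite products. So it commutes with $\rho$ and preserves weak equivalences. By Proposition 6.1 and Step 3, we obtain
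$$K(\mathbb Z,N)\wedge X\ \longleftarrow\ \rho\kappa_N\wedge\rho\iota\ \longrightarrow\ \rho Y_N,$$
where the left map is a weak equivalence and the right map is a $2N$-equivalence. The claim follows since $m+N\le2N$.

Combining Steps 1, 2 and 4 gives pointed equivalences
$$\|\mathrm{SP}^n(X)\|_m\simeq\Omega^N\|K(\mathbb Z,N)\wedge X\|_{m+N}\simeq\big\|\Omega^N(K(\mathbb Z,N)\wedge X)\big\|_m.$$
These objects lie in $\mathcal C$. By Proposition 3.1(1), the equivalence is derivable in HoTT.

Every step is functorial in $X$ and stable under substitution, and the skeleta used do not depend on $X$. Working in the context of a pointed map between connected types therefore gives the naturality square. ∎

**Proof of Corollary 6.5.** Take $m=k$ and $N=k+1$ in Theorem 6.4 and apply $\pi_k$. This gives
$$\pi_k(\mathrm{SP}^n(X))\cong\pi_{k+N}\big(K(\mathbb Z,N)\wedge X\big).$$
The sequence defining $\widetilde H_k(X)$ is constant from this stage on. To see this, let $j\ge k+1$. The type $K(\mathbb Z,j)\wedge X$ is $j$-connected, so by the Freudenthal theorem [22, Section 8.6], suspension is an isomorphism on $\pi_{k+j}$. The map $\Sigma K(\mathbb Z,j)\to K(\mathbb Z,j+1)$ is $2j$-connected, and remains so after smashing with $X$. It therefore induces an isomorphism on $\pi_{k+j+1}$. ∎
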